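\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}

\title{Optimal Uniformity Testing for the Monomer-Dimer Model\\ on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many samples are needed to test whether a monomer-dimer distribution with unknown edge weights is uniform over the matchings of a known graph. For every simple graph with $m$ edges, the answer at distance $\varepsilon\le\varepsilon_0$ and error probability $\delta$ is
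\[
\Theta\!\left(\frac{\sqrt{m\log(1/\delta)}+\log(1/\delta)}{\varepsilon^2}\right),
\]
with universal constants, and a polynomial-time tester attains it. The previous upper bound, due to Yang and Yoshida, carried a factor $\Delta^{O(\Delta^5)}$ for maximum degree $\Delta$, and their lower bound applied to particular graphs.

The tester extends to any reference distribution with bounded weights. Some restriction on the reference is necessary: with arbitrary reference weights, $\Omega(\sqrt m\log\log m)$ samples can be required at constant distance.
\end{abstract}

\tableofcontents

\section{Introduction}

Testing whether an unknown distribution equals a given one takes about $\sqrt N$ samples on a domain of size $N$~\cite{Pan08,Can22}. This is prohibitive when the domain consists of high-dimensional objects. If the unknown distribution belongs to a parametric family, one may hope to replace $N$ by the number of parameters. Results in this direction are known for product distributions, Bayesian networks and Ising models~\cite{CDKS20,DP17,DDK18}.

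Yang and Yoshida~\cite{YY26} recently raised this question for the \emph{monomer-dimer model}~\cite{HL72}. For a graph $G=(V,E)$ with $m$ edges and positive weights $w=(w_e)_{e\in E}$, this is the Gibbs distribution
\[
D_w(M)\propto\prod_{e\in M}w_e
\]
on all matchings $M$ of $G$. Unit weights give the uniform distribution $U$. All graphs in this paper are finite and simple.

\begin{framed}
\noindent The graph $G$ is known and $w$ is not. From independent samples of $D_w$, decide between $H_0:D_w=U$ and $H_1:\TV(D_w,U)\ge\varepsilon$, with error probability at most $\delta$. How many samples does this take?
\end{framed}

For maximum degree $\Delta$, the tester of~\cite{YY26} uses
\[
(C\Delta)^{C\Delta^5}\left(\log\frac{4m}{\delta}+\frac{\sqrt m\log(2/\delta)}{\varepsilon^2}\right)
\]
samples and runs in polynomial time when $\Delta$ is fixed. For large degrees, the best bound there is $O((m+\log(1/\delta))/\varepsilon^2)$, obtained by learning $D_w$. The same paper constructs graphs of every density that require $\Omega(\sqrt m/\varepsilon^2)$ samples. This left open whether testing is easier than learning on graphs of large degree, and how the answer depends on the graph.

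\subsection{Our results}

We show that the answer depends on the graph only through its number of edges.

\begin{theorem}[Degree-free tester]\label{thm:upper}
There is a universal constant $C$ such that, for every graph with $m\ge1$ edges, every $0<\varepsilon\le1$ and every $0<\delta\le1/3$, uniformity can be tested with
\[
C\,\frac{\sqrt{m\log(1/\delta)}+\log(1/\delta)}{\varepsilon^2}
\]
samples, in randomized time polynomial in the size of the graph, $1/\varepsilon$ and $\log(1/\delta)$.

More generally, $U$ may be replaced by any known Gibbs distribution whose weights are at most $\lambda$, where $\lambda\ge1$. The sample size and running time then grow by a factor polynomial in $\lambda$. In both cases the unknown weights are unrestricted.
\end{theorem}

The bound is optimal in all three parameters, on each individual graph.

\begin{theorem}[Lower bound on every graph]\label{thm:lower}
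There are universal constants $c,\varepsilon_0>0$ such that, for every graph with $m\ge1$ edges, every $0<\varepsilon\le\varepsilon_0$ and every $0<\delta\le1/3$, every uniformity tester uses at least
\[
c\,\frac{\sqrt{m\log(1/\delta)}+\log(1/\delta)}{\varepsilon^2}
\]
samples.
\end{theorem}

The tester rests on the following structural fact. The \emph{marginal} of an edge is the probability that it is used, and the marginal of a vertex is the probability that it is unmatched.

\begin{theorem}[Marginals control the distance]\label{thm:marginals}
There is a universal constant $C$ such that, for every graph and all weights $w$, the marginals $p$ of $D_w$ and $q$ of $U$ satisfy
\[
\TV(D_w,U)^2\le C\sum_{i\in V\cup E}\frac{(p_i-q_i)^2}{q_i}.
\]
\end{theorem}

It is natural to ask whether Theorem~\ref{thm:upper} holds for all reference weights with a constant independent of $\lambda$. It does not.

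\begin{theorem}[Unbounded reference weights]\label{thm:weights}
There is a constant $c>0$ such that, for infinitely many $m$, some bipartite graph with $m$ edges has weights $w^*$ for which distinguishing $D_w=D_{w^*}$ from $\TV(D_w,D_{w^*})\ge1/30$, with error probability $1/3$, requires $c\sqrt m\log\log m$ samples.
\end{theorem}

We do not determine the worst-case complexity for unbounded reference weights. At constant distance it lies between $\Omega(\sqrt m\log\log m)$ and the learning bound $O(m)$.

\subsection{Technical overview}

The tester of~\cite{YY26} first certifies that every unknown weight lies in $[1/2,2]$, and then applies functional inequalities to the unknown distribution. On a dense graph, a typical edge appears in few samples or in none, so no such certificate is available. We therefore use variance estimates only for the reference distribution.

\paragraph{Upper bound: from distance to marginals.}
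Suppose the marginals $p$ are close to $q$ in the sense of Theorem~\ref{thm:marginals}. We construct a distribution close to $U$ whose marginals are exactly $p$. It need not be a Gibbs distribution. Since $\log(D_w/U)$ is linear in the edge indicators, its existence forces $D_w$ to be close to $U$ as well.

Marginals that differ from $q$ by a large factor are produced by mixing in conditioned copies of $U$. The others are corrected by adding a linear statistic to the density. This could make the density negative, so we truncate the correction and repeat. A fourth-moment bound shows that the error halves in each round.

\paragraph{Upper bound: testing a mean against arbitrary alternatives.}
It remains to detect a shift in the mean of a vector $\Phi$ of $O(m)$ normalized indicators, whose covariance is bounded under $H_0$ only. The tester reads batches of samples and keeps a batch if the inner products $\langle\Phi(x),\Phi(y)\rangle$ among kept samples retain a small average and a small second moment. Under $H_0$ it keeps many batches.

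Suppose that it keeps many batches under $D_w$ with probability more than $\delta$. Conditioning the samples on the tester's inequalities then costs only $O(\log(1/\delta))$ in relative entropy. A de Finetti argument extracts a distribution close to $D_w$ under which $\Phi$ has small mean. A robust form of Theorem~\ref{thm:marginals} shows that $D_w$ is then close to $U$.

\paragraph{Lower bound: random signs without symmetry.}
In every graph, half of the edges have marginal $\Omega(1/m)$. Restricted invertibility selects $\Omega(m)$ of them with well-conditioned covariance, so every choice of signs on them gives a no-instance. We weight each choice by a power of its partition function. The likelihood ratio of the resulting mixture factors over the edges, up to one normalizing constant, and concentration on the hypercube controls that constant.

\subsection{Related work}

\paragraph{Distribution testing.}
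The closest work is~\cite{YY26}. Localizing a global distance and applying a quadratic statistic is the strategy of~\cite{CDKS20,DP17,DDK18}, and sign perturbations go back to Paninski~\cite{Pan08}. Diakonikolas, Gouleakis, Peebles and Price~\cite{DGPP18} found the optimal dependence on $\delta$ for unstructured domains. Since matchings of a star form an unstructured domain of size $m+1$, their bound is the special case of ours for stars. Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda~\cite{BCSV22} test identity to monomer-dimer models using conditional samples. Our use of the chain rule is adapted from information-theoretic proofs of de Finetti theorems~\cite{BH13,BGK23}.

\paragraph{Correlations in random matchings.}
Switching along alternating paths, and the resulting weak dependence between unmatched vertices, are well known; see~\cite{HL72,KK98,AASV21}. Chen, Chen and Zhang~\cite{CCZ26} proved degree-free spectral independence for matchings, and they report an independent proof by Chihao Zhang and Zihan Zhang. Miao and Yin~\cite{MY26} bounded the joint covariance of edge and vertex indicators and proved near-linear mixing.

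Proposition~\ref{prop:variance}(a) is a version of these known covariance bounds, and the corrected quadratic statistic in Lemma~\ref{lem:quadratic} has counterparts in~\cite{CCZ26,MY26}. We give a short proof because we also need the reverse inequality and bounds on coefficients. These covariance bounds alone do not remove the degree from the tester of~\cite{YY26}: on a star, the covariance matrix of its statistics has norm $\Omega(m)$ even under $U$.

\subsection{Organization}

Section~\ref{sec:prelim} proves moment estimates for linear statistics. Section~\ref{sec:upper} proves Theorems~\ref{thm:marginals} and~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Appendix~\ref{sec:weights} proves Theorem~\ref{thm:weights}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

Let $\Ical=V\cup E$. For a matching $M$, put $X_e=\one\{e\in M\}$ and $X_v=\one\{v\text{ is unmatched}\}$. A \emph{linear statistic} is a function
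\[
F=\theta_0+\sum_{i\in\Ical}\theta_iX_i .
\]
We call $\theta=(\theta_i)_{i\in\Ical}$ a \emph{representation} of $F$. Since $X_v+\sum_{e\ni v}X_e=1$, the vertex coefficients of a representation can be prescribed arbitrarily. The logarithm of the ratio of two Gibbs distributions is a linear statistic.

In Sections~\ref{sec:prelim} and~\ref{sec:upper}, the reference distribution is $P=D_w$, with all weights at most $\lambda$ and $\lambda\ge1$. The unknown distribution is called $Q$. The letters $C,c$ denote positive constants that may change from line to line, with $C$ and $1/c$ bounded by a fixed polynomial in $\lambda$.

Unmarked expectations and the norm $\|g\|=(\E g^2)^{1/2}$ refer to $P$. We write $\E_i$ for expectation conditioned on $X_i=1$, and
\[
q_i=\E X_i,\qquad \langle a,b\rangle_q=\sum_iq_ia_ib_i,\qquad \|a\|_q^2=\langle a,a\rangle_q .
\]
For a distribution $R$ on matchings with marginals $p_i=\E_RX_i$, define
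\[
\chi(R)=\Bigl(\sum_{i\in\Ical}(p_i-q_i)^2/q_i\Bigr)^{1/2}.
\]
Let $\Pi$ be the orthogonal projection of $L^2(P)$ onto the linear statistics. It preserves $\E g$ and every $\E_ig$.

Conditioning a vertex set $S$ to be unmatched gives the Gibbs distribution on $G-S$, whose marginals we denote by $q^S_i$. Inserting the edge $uv$ maps the law given $X_u=X_v=1$ to the law given $X_{uv}=1$, and
\begin{equation}\label{eq:recursion}
q_{uv}=w_{uv}\,q_u\,q_v^u,\qquad \frac1{q_u}=1+\sum_{v\sim u}w_{uv}\,q_v^u .
\end{equation}

Logarithms are natural. For distributions $\mu,\nu$ with affinity $\mathsf B=\sum\sqrt{\mu\nu}$, we use the standard inequalities
\begin{gather}
1-\mathsf B\le\TV(\mu,\nu)\le\sqrt{1-\mathsf B^2},\qquad
\sum(\sqrt\mu-\sqrt\nu)^2\le\KL(\mu\|\nu),\label{eq:hellinger}\\
\E_\mu f\le\KL(\mu\|\nu)+\log\E_\nu e^f.\label{eq:dv}
\end{gather}

\subsection{Switching along alternating paths}

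Let $M,M'$ be independent samples from $P$. A prime denotes evaluation at $M'$. Put $\sigma_v=X_v-X_v'$.

\begin{lemma}[Switching]\label{lem:switch}
If each $c_v$ is a function of $(M\cap M',M\cup M')$, then
\[
\E\Bigl(\sum_vc_v\sigma_v\Bigr)^2\le2\,\E\sum_vc_v^2\sigma_v^2 .
\]
In particular, $\Var(\sum_vh_vX_v)\le2\sum_vq_vh_v^2$ for every $h\in\R^V$. Moreover, $\sum_{v\ne u}|q_v^u-q_v|\le1-q_u$ for every vertex $u$.
\end{lemma}

\begin{proof}
Condition on $(M\cap M',M\cup M')$. The symmetric difference consists of alternating paths and cycles. Exchanging the two matchings on one component preserves the product of their weights. Hence the components choose their two alternating assignments independently and uniformly.

We have $\sigma_v\ne0$ exactly when $v$ is an end of a path. For $u\neq v$, the conditional mean of $\sigma_u\sigma_v$ therefore vanishes unless $u$ and $v$ are the two ends of one path. Each path has two ends, which gives the first inequality. The variance bound follows from $\E\sigma_v^2=2q_v(1-q_v)$. Finally,
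\[
q_u\sum_{v\ne u}|q_v^u-q_v|=\frac12\sum_{v\ne u}|\E\sigma_u\sigma_v|\le\frac12\E\sigma_u^2=q_u(1-q_u).\qedhere
\]
\end{proof}

\begin{lemma}[Deleting vertices]\label{lem:delete}
For distinct vertices $u,v$, we have $(1+\lambda)^{-1}\le q_u^v/q_u\le1+\lambda$. Consequently, $q_i^S\le Cq_i$ whenever $|S|\le2$ and $i$ is a vertex or edge of $G-S$, and $\E_iX_j\le Cq_j$ for all distinct $i,j\in\Ical$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:recursion} in $G$ and in $G-v$, and Lemma~\ref{lem:switch} in $G-u$. This gives
\[
\Bigl|\frac1{q_u}-\frac1{q_u^v}\Bigr|
\le\lambda q_v^u+\lambda\sum_{y\ne u,v}\bigl|q_y^{u}-q_y^{\{u,v\}}\bigr|\le\lambda .
\]
Both reciprocals are at least $1$, so the first claim follows. Iterating it proves the second claim for vertices, and~\eqref{eq:recursion} extends this to edges. Lastly, $\E_iX_j$ is either zero or $q_j^S$, where $S$ is the set of vertices of $i$.
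\end{proof}

For an edge $uv$, define
\[
\zeta_{uv}=w_{uv}\bigl(X_uX_v-q_v^uX_u-q_u^vX_v\bigr).
\]

\begin{lemma}\label{lem:quadratic}
For every $a\in\R^E$, we have $\Var(\sum_ea_e\zeta_e)\le C\sum_eq_ea_e^2$.
\end{lemma}

\begin{proof}
Put $b_e=a_ew_e$, $N_u=\sum_{v\sim u}b_{uv}X_v$ and $n_u=\E_uN_u$. Then
\[
\Xi:=\sum_ea_e\zeta_e=\sum_uX_u\bigl(\tfrac12N_u-n_u\bigr),
\qquad
\Xi-\Xi'=\sum_u\sigma_uc_u,\quad c_u=\frac{N_u+N_u'}2-n_u .
\]
Each $X_v+X_v'$, and hence each $c_u$, is determined by $(M\cap M',M\cup M')$. Use Lemma~\ref{lem:switch}, the bound $\sigma_u^2\le X_u+X'_u$, and the symmetry between $M$ and $M'$:
\[
\Var\,\Xi\le2\sum_u\E[X_uc_u^2]
\le\sum_uq_u\Bigl[\Var(N_u\mid X_u=1)+\Var N_u+(\E N_u-n_u)^2\Bigr].
\]
By Lemma~\ref{lem:switch}, the three terms in brackets are at most $2\sum_vb_{uv}^2q_v^u$, $2\sum_vb_{uv}^2q_v$ and $\sum_vb_{uv}^2|q_v^u-q_v|$, respectively. The last bound also uses Cauchy--Schwarz. By Lemma~\ref{lem:delete}, their sum is at most $C\sum_vb_{uv}^2q_v^u$. It remains to note that $q_uq_v^ub_{uv}^2=w_{uv}q_{uv}a_{uv}^2$.
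\end{proof}

\subsection{Moments of linear statistics}

\begin{proposition}\label{prop:variance}
Let $F$ be a linear statistic with $\E F=0$, and put $f_i=\E_iF$.
\begin{enumerate}[label=(\alph*)]
\item Every representation $\theta$ of $F$ satisfies $\|F\|\le C\|\theta\|_q$.
\item $c\|f\|_q\le\|F\|\le C\|f\|_q$.
\item $\Var(F\mid X_i=1)\le C\|F\|^2$ for every $i\in\Ical$.
\item Some representation satisfies $\|\theta\|_q\le C\|F\|$ and $\|\theta\|_\infty\le C(\|f\|_\infty+\|F\|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every representation satisfies $\|F\|^2=\langle\theta,f\rangle_q$. Choose the one with $\theta_v=f_v$ for all vertices. For $e=uv$, put $g_e=\E[F\mid X_u=X_v=1]$. Inserting $e$ changes $F$ by $\theta_e-f_u-f_v$, so
\begin{equation}\label{eq:coefficient}
f_e-\theta_e=g_e-f_u-f_v=\E[\zeta_eF]/q_e .
\end{equation}
Lemma~\ref{lem:quadratic} with $a=f-\theta$ gives
\[
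\|f-\theta\|_q^2=\E\Bigl[F\sum_ea_e\zeta_e\Bigr]\le C\|F\|\,\|f-\theta\|_q .
\]
Therefore
\[
\|\theta\|_q^2+\|f\|_q^2=\|f-\theta\|_q^2+2\|F\|^2\le C\|F\|^2 .
\]
Together with $\|F\|^2\le\|\theta\|_q\|f\|_q$, which holds for every representation, this proves (a), (b) and the first bound in (d). For (c), apply (a) in $G-S$, where $S$ is the set of vertices of $i$, and use $q^S_j\le Cq_j$.

By~\eqref{eq:coefficient}, the second bound in (d) follows once we bound $g_e$ for $e=uv$. Let $\mu$ be the law given $X_u=X_v=1$. Draw $M$ from the law given $X_u=1$, and obtain $M^-$ by deleting the edge at $v$, if there is one. The law of $M^-$ has density $(1+N)/(1+\E_\mu N)$ with respect to $\mu$, where $N=\sum_{y\sim v,\,y\ne u}w_{vy}X_y$. Lemma~\ref{lem:switch} gives $\Var_\mu N\le2\lambda\E_\mu N$, and (c) gives $\Var_\mu F\le C\|F\|^2$. Hence
\[
|\E_u F(M^-)-g_e|=\frac{|\Cov_\mu(F,N)|}{1+\E_\mu N}\le C\|F\|.
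\]
Also, since $\sum_yq^u_{vy}\le1$,
\[
|f_u-\E_u F(M^-)|\le\sum_{y}q^u_{vy}\,|\theta_{vy}-f_v-f_y|
\le\Bigl(\sum_yq_{vy}^u\theta_{vy}^2\Bigr)^{1/2}+2\|f\|_\infty
\le C\|F\|+2\|f\|_\infty .
\]
Thus $|g_e|\le C(\|f\|_\infty+\|F\|)$.
\end{proof}

For any distribution $R$, part (b) applied to $\Pi(R/P-1)$ gives
\begin{equation}\label{eq:projection}
c\,\chi(R)\le\|\Pi(R/P-1)\|\le C\chi(R).
\end{equation}

\begin{lemma}\label{lem:moments}
Let $F=\sum_i\theta_i(X_i-q_i)$. If $\|\theta\|_\infty\le c$, then $\log\E e^F\le C\|\theta\|_q^2$. For every $\theta$,
\[
\E F^4\le C\|\theta\|_q^2\bigl(\|\theta\|_q+\|\theta\|_\infty\bigr)^2 .
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ and $\|\theta\|_\infty$ small, $P_t\propto e^{tF}P$ is a Gibbs distribution with weights at most $2\lambda$. Put $W(t)=\E_{P_t}\sum_i\theta_i^2X_i$. Proposition~\ref{prop:variance}(a), applied to $P_t$, gives $\Var_{P_t}F\le CW(t)$ and
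\[
W'(t)=\Cov_{P_t}\Bigl(F,\sum_i\theta_i^2X_i\Bigr)\le C\|\theta\|_\infty W(t)\le W(t).
\]
So $W(t)\le e\|\theta\|_q^2$. The function $\log\E e^{tF}$ and its derivative vanish at zero, and its second derivative is $\Var_{P_t}F$. This proves the first claim.

For the second, take $t=c/(\|\theta\|_q+\|\theta\|_\infty)$ with $c$ small. The first claim, applied to $\pm tF$, gives
$t^4\E F^4/24\le\E\cosh(tF)-1\le Ct^2\|\theta\|_q^2$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

\subsection{Marginals control the distance}

\begin{proposition}[Realizing nearby marginals]\label{prop:realize}
If a distribution $R$ on matchings has $\chi(R)\le c$, then some distribution $R'$ has the same marginals as $R$ and satisfies $\|R'/P-1\|\le C\chi(R)$.
\end{proposition}

\begin{proof}
Let $p$ be the marginals of $R$. We use a small constant $0<\kappa<1$, on which the constants $C$ in this proof do not depend.

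\medskip\noindent\emph{Step 1: large deviations of the marginals.}
Put
\[
B=\{i:|p_i-q_i|>\kappa q_i/2\},\qquad \beta=\sum_{i\in B}\bigl(q_i+p_i^2/q_i\bigr).
\]
Then $\sum_{i\in B}p_i\le\beta\le14\chi(R)^2/\kappa^2$. Let $\eta=C_0\chi(R)/\kappa$, with $C_0$ a large constant. By the hypothesis, we may assume $\beta\le\eta^2$ and $\eta\le\kappa$.

Let $\Omega_0$ be the event that $X_i=0$ for all $i\in B$. For $i\in B$, let $\Omega_i$ be the event that $i$ is the only index in $B$ with $X_i=1$. Lemma~\ref{lem:delete} gives
\begin{equation}\label{eq:rare}
P(\Omega_i)\ge q_i(1-C\beta)\ge q_i/2\quad(i\in B),\qquad
\E_j\one_{\Omega_0^c}\le C\beta\quad(j\notin B).
\end{equation}
Define
\[
\rho_0=\one_{\Omega_0}+\sum_{i\in B}\frac{p_i}{P(\Omega_i)}\one_{\Omega_i},
\qquad F_0=\Pi(R/P-\rho_0).
\]
For $i\in B$, we have $\E[\rho_0X_i]=p_i$, so $\E_iF_0=0$. For $j\notin B$, Lemma~\ref{lem:delete} and~\eqref{eq:rare} give $|\E_j\rho_0-1|\le C\beta$. Hence $|\E_jF_0|\le\kappa/2+C\kappa^2\le\kappa$. Finally, $\|\rho_0-1\|^2\le2\beta$, so~\eqref{eq:projection} gives $\|F_0\|\le\eta$ when $C_0$ is large. Thus $F_0$ belongs to the set
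\[
\mathcal K=\bigl\{F\text{ linear}:\ \|F\|\le\eta,\ \ \E_iF=0\ (i\in B),\ \ |\E_jF|\le\kappa\ (j\notin B)\bigr\}.
\]

\medskip\noindent\emph{Step 2: one truncated correction.}
For $F\in\mathcal K$, define $g=F\,\one_{\Omega_0}\one\{|F|\le1/2\}$. We claim that $2\Pi(F-g)\in\mathcal K$.

Apply Proposition~\ref{prop:variance}(c),(d) and Lemma~\ref{lem:moments} to $F-\E F$. Since $|\E F|\le\eta\le\kappa$, they give
\[
\E F^4\le C\kappa^2\eta^2,\qquad \E_iF^2\le C\kappa^2\quad(i\in\Ical).
\]
Pointwise, $|F-g|\le2F^2+|F|\one_{\Omega_0^c}$. Therefore
\[
\|F-g\|\le2(\E F^4)^{1/2}+\Bigl(\sum_{i\in B}q_i\E_iF^2\Bigr)^{1/2}\le C\kappa\eta .
\]
For $j\notin B$, Cauchy--Schwarz and~\eqref{eq:rare} give
\[
\E_j|F-g|\le C\kappa^2+C\kappa\sqrt\beta\le C\kappa^2 .
\]
For $i\in B$, both $\E_iF$ and $\E_ig$ vanish. Choosing $\kappa$ with $C\kappa\le1/2$ proves the claim.

\medskip\noindent\emph{Step 3: iteration.}
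Let $g_t$ be the truncation of $F_t$, and put $F_{t+1}=2\Pi(F_t-g_t)$. All $F_t$ lie in $\mathcal K$, and $\Pi g_t=F_t-F_{t+1}/2$. Thus $g=\sum_{t\ge0}2^{-t}g_t$ satisfies $\Pi g=F_0$, $|g|\le\one_{\Omega_0}$ and $\|g\|\le2\eta$.

It follows that $\rho=\rho_0+g$ is nonnegative and that $\Pi\rho=\Pi(R/P)$. So $R'=\rho P$ is a probability distribution with marginals $p$, and $\|\rho-1\|\le\sqrt{2\beta}+2\eta\le4\eta$.
\end{proof}

The next corollary gives Theorem~\ref{thm:marginals} on taking $P=U$ and $R=Q$.

\begin{corollary}\label{cor:robust}
For every Gibbs distribution $Q$, with arbitrary weights, and every distribution $R$ on matchings,
\[
\TV(Q,P)^2\le2\KL(R\|Q)+C\chi(R)^2 .
\]
\end{corollary}

\begin{proof}
We may assume $\chi(R)\le c$, since otherwise the bound is trivial. Take $R'$ from Proposition~\ref{prop:realize}. The function $L=\log(Q/P)$ is a linear statistic with $\E e^L=1$. By~\eqref{eq:dv},
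\[
\E_RL=\E_{R'}L\le\KL(R'\|P)\le\|R'/P-1\|^2\le C\chi(R)^2 .
\]
The affinity of $P$ and $Q$ is $\mathsf B=\E_Qe^{-L/2}$. A second use of~\eqref{eq:dv} gives $-\log\mathsf B\le\KL(R\|Q)+\frac12\E_RL$. Finally, $\TV(Q,P)^2\le1-\mathsf B^2\le-2\log\mathsf B$.
\end{proof}

\subsection{A mean tester for arbitrary alternatives}

This subsection does not involve matchings. We write $|\cdot|$ for the Euclidean norm.

\begin{proposition}\label{prop:mean}
Let $\Omega$ be finite, $0<\eta\le1$ and $0<\delta\le1/3$. Let $\Phi:\Omega\to\R^d$ satisfy $|\Phi|\le\sqrt d/\eta$. There is a test that takes
\[
O\!\left(\frac{\sqrt{d\log(1/\delta)}+\log(1/\delta)}{\eta^2}\right)
\]
samples from a distribution $Q$ on $\Omega$, runs in polynomial time given their values under $\Phi$, and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\E_Q\Phi\Phi^\top\preceq\Id$ and $|\E_Q\Phi|\le\eta/(32\sqrt d)$, it accepts with probability at least $1-\delta$.
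\item If it accepts with probability greater than $\delta$, then some distribution $R$ satisfies $\KL(R\|Q)\le\eta^2$ and $|\E_R\Phi|\le\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K(x,y)=\langle\Phi(x),\Phi(y)\rangle$ and
\[
\ell=\lceil\log(1/\delta)\rceil,\qquad \beta=\frac\eta{32},\qquad
s=\Bigl\lceil\frac{1+\sqrt{d/\ell}}{\beta^2}\Bigr\rceil,\qquad k=2\ell s .
\]
These choices give
\begin{equation}\label{eq:parameters}
1\le s\beta^2\le3d,\qquad d\le sk\beta^4,\qquad k\beta^2\ge2(\ell+\sqrt{d\ell}).
\end{equation}
Call a sequence $x_1,\dots,x_t$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\sum_a|\Phi(x_a)|^2\le6td,\qquad
\sum_{a\ne b}K(x_a,x_b)\le400tk\beta^2,\qquad
\sum_{a\ne b}K(x_a,x_b)^2\le400tkd .
\end{equation}
The test starts with the empty sequence and reads $8\ell$ batches of $s$ samples each. It appends a batch if the resulting sequence is admissible, and discards it otherwise. It accepts as soon as the sequence has length $k$, and rejects if this never happens.

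\medskip\noindent\emph{Proof of (i).}
Let $\mu=\E_Q\Phi$, so that $s|\mu|^2\le3$. For a fixed vector $z$ and independent samples $y,y'$, the hypothesis gives $\E\langle z,\Phi(y)\rangle^2\le|z|^2$ and $\E K(y,y')^2\le d$.

Fix an admissible sequence of length $t<k$, and let $y_1,\dots,y_s$ be a new batch. We bound the increase in each sum in~\eqref{eq:admissible}. The first increases by at most $sd$ in expectation. The third increases by at most $2s\cdot6kd+s^2d\le13skd$ in expectation.

The second sum increases by $2\langle v,u\rangle+W$, where
\[
v=\sum_a\Phi(x_a),\qquad u=\sum_b\Phi(y_b),\qquad W=\sum_{a\ne b}K(y_a,y_b).
\]
Admissibility and~\eqref{eq:parameters} give $|v|^2\le6kd+400k^2\beta^2\le406sk^2\beta^4$. Moreover,
\[
\E\langle v,u\rangle^2\le(s+s^2|\mu|^2)|v|^2\le4s|v|^2,
\qquad
\E W^2\le2s^2d+4s^3|\mu|^2+s^4|\mu|^4\le23s^2d .
\]
Since $\sqrt d\le k\beta^2$, we obtain $\E|2\langle v,u\rangle+W|\le87sk\beta^2$.

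By Markov's inequality, the batch is discarded with conditional probability at most $\frac16+\frac{87}{400}+\frac{13}{400}<\frac12$. So the rejection probability is at most $\Pr[\mathrm{Bin}(8\ell,1/2)<2\ell]\le e^{-\ell}\le\delta$, by Hoeffding's inequality.

\medskip\noindent\emph{Proof of (ii).}
Let $\mathcal T\subseteq\Omega^k$ be the set of admissible sequences of length $k$. If the test accepts, then some $2\ell$ of the $8\ell$ batches form a member of $\mathcal T$. A union bound gives $2^{8\ell}Q^{\otimes k}(\mathcal T)>\delta$, and hence $Q^{\otimes k}(\mathcal T)\ge e^{-9\ell}$.

Let $r=k/2$, and draw $(x_1,\dots,x_r,y_1,\dots,y_r)$ from $Q^{\otimes k}$ conditioned on $\mathcal T$. This law is exchangeable, and its relative entropy with respect to $Q^{\otimes k}$ is at most $9\ell$. Let $R$ be the law of one coordinate. Superadditivity of relative entropy gives $\KL(R\|Q)\le9\ell/k\le\eta^2$.

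The mutual information between the two halves is also at most $9\ell$. By the chain rule,
\[
\sum_{a,b=1}^rI(x_a;y_b\mid x_{<a},y_{<b})\le9\ell .
\]
Choose $a,b$ for which the summand is at most $36\ell/k^2$, and put $Y=(x_{<a},y_{<b})$. By exchangeability, $x_a$ and $y_b$ have the same conditional law $R_Y$ given $Y$. Let $J$ be the law of $(x_a,y_b)$, and let $J'=\E_Y[R_Y\otimes R_Y]$. Convexity of relative entropy and~\eqref{eq:hellinger} give
\[
h^2:=\sum(\sqrt{J'}-\sqrt J)^2\le\KL(J\|J')\le36\ell/k^2 .
\]
In particular, $h\sqrt d\le3\beta^2$. By Jensen's inequality, $\E_{J'}K=\E_Y|\E_{R_Y}\Phi|^2\ge|\E_R\Phi|^2$. Exchangeability and~\eqref{eq:admissible} give $\E_JK\le800\beta^2$ and $\E_JK^2\le800d$.

Now use $J'-J=2\sqrt J(\sqrt{J'}-\sqrt J)+(\sqrt{J'}-\sqrt J)^2$, Cauchy--Schwarz, and $|K|\le d/\eta^2$:
\[
|\E_R\Phi|^2\le\E_JK+2h(\E_JK^2)^{1/2}+\frac{h^2d}{\eta^2}
\le(800+170+9)\beta^2\le\eta^2 .\qedhere
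\]
\end{proof}

\subsection{Proof of the main upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Discard isolated vertices, so that $d:=|\Ical|+1\le3m+1$. Let $\eta=c_1\varepsilon$, where $c_1$ is a small constant on which the constants $C$ below do not depend.

\medskip\noindent\emph{Step 0: preprocessing.}
Compute numbers $\widehat q_i$ with $|\widehat q_i-q_i|\le\eta q_i/(2\sqrt d)$, and put
\[
\Psi=\Bigl(\frac{X_i-\widehat q_i}{\sqrt{\widehat q_i}}\Bigr)_{i\in\Ical},
\qquad \mathcal B=\{|\Psi|>\sqrt d/\eta\},
\qquad \Phi_0=\bigl(\Psi\one_{\mathcal B^c},\ \eta^{-1}\one_{\mathcal B}\bigr)\in\R^d .
\]
Then compute $\widehat\mu$ with $|\widehat\mu-\E\Phi_0|\le\eta/(32\sqrt d)$.

Both computations use only the known distribution $P$. The Jerrum--Sinclair chain samples $P$ within total variation distance $\tau$ in time polynomial in the input size, $\lambda$ and $\log(1/\tau)$~\cite{JS89}. By~\eqref{eq:recursion}, each $q_v$ and each $q_{uv}/w_{uv}=\E X_uX_v$ is at least $(1+\lambda m)^{-2}$. Also, $|\Phi_0|\le\sqrt d/\eta$. Hence empirical averages give both estimates in polynomial time, with failure probability at most $\delta/2$. Assume from now on that they are accurate.

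\medskip\noindent\emph{Step 1: the test and its behavior under $P$.}
We have $|\E\Psi|\le\eta$, and Proposition~\ref{prop:variance}(a) gives $\E\Psi\Psi^\top\preceq C\,\Id$. Markov's inequality gives $P(\mathcal B)\le C\eta^2$. Therefore
\[
\E\Phi_0\Phi_0^\top\preceq C\,\Id,\qquad
|\E\Phi_0|\le\eta+C\sqrt{P(\mathcal B)}+P(\mathcal B)/\eta\le C\eta .
\]
For a large enough constant $C_1\ge1$, the function $\Phi=(\Phi_0-\widehat\mu)/C_1$ thus satisfies $|\Phi|\le\sqrt d/\eta$, and it satisfies the hypotheses of Proposition~\ref{prop:mean}(i) under $P$. Run the test of that proposition with error parameter $\delta/2$. It uses the claimed number of samples, and it accepts $P$ with probability at least $1-\delta/2$.

\medskip\noindent\emph{Step 2: soundness.}
Suppose that the test accepts a Gibbs distribution $Q$ with probability greater than $\delta/2$. Proposition~\ref{prop:mean}(ii) gives $R$ with $\KL(R\|Q)\le\eta^2$ and $|\E_R\Phi_0|\le C\eta$. The last coordinate shows that $R(\mathcal B)\le C\eta^2\le1/2$. By~\eqref{eq:hellinger}, we also have $Q(\mathcal B)\le C\eta^2$.

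Let $\widetilde R=R(\cdot\mid\mathcal B^c)$. Then $|\E_{\widetilde R}\Psi|\le C\eta$, so $\chi(\widetilde R)\le C\eta$. Using $R\log(R/Q)\ge-Q$ pointwise on $\mathcal B$, we get
\[
\KL(\widetilde R\|Q)\le\frac{\KL(R\|Q)+Q(\mathcal B)}{1-R(\mathcal B)}-\log(1-R(\mathcal B))\le C\eta^2 .
\]
Corollary~\ref{cor:robust} now gives $\TV(Q,P)\le C\eta$, which is less than $\varepsilon$ when $c_1$ is small. Including the preprocessing, the error probability is at most $\delta$ under either hypothesis.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section $P=U$, and all constants are universal. We use two published results.
\begin{itemize}
\item \emph{Restricted invertibility}~\cite{BT87}. Let $z_1,\dots,z_n$ be unit vectors in a Hilbert space, with $\|\sum a_iz_i\|^2\le A\sum a_i^2$ for all $a$. Then there is $J\subseteq[n]$ with $|J|\ge cn/A$ such that $\|\sum_{i\in J}a_iz_i\|^2\ge c\sum_{i\in J}a_i^2$ for all $a$.
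\item \emph{Concentration on the hypercube}~\cite[Section~5.2]{BLM13}. Let $\sigma$ be uniform on $\{\pm1\}^n$, and let $\sigma^i$ be $\sigma$ with coordinate $i$ flipped. If $\sum_i(f(\sigma)-f(\sigma^i))^2\le v$ everywhere, then $\log\E e^{t(f-\E f)}\le t^2v$ for all $t\ge0$.
\end{itemize}

\subsection{Choosing the edges to perturb}

\begin{lemma}\label{lem:edges}
There is a set $E_1\subseteq E$ of size $m_1\ge cm$ such that $q_e\ge1/(8m)$ for all $e\in E_1$, and
\[
\Var\Bigl(\sum_{e\in E_1}\theta_eX_e\Bigr)\ge c\sum_{e\in E_1}q_e\theta_e^2\qquad(\theta\in\R^{E_1}).
\]
\end{lemma}

\begin{proof}
Write $d_u$ for the degree of $u$. By~\eqref{eq:recursion}, $q_u\ge1/(1+d_u)$ and $q_v^u\ge1/d_v$ for every edge $uv$. So $q_{uv}\ge1/(2d_ud_v)$. Since the graph is simple,
\[
\sum_{uv\in E}d_ud_v\le\frac12\Bigl(\sum_ud_u\Bigr)^2=2m^2 .
\]
Thus at least $m/2$ edges have $q_e\ge1/(8m)$.

The disjoint events $X_{uv}=1$ and $X_u=X_v=1$ have equal probability. Hence $q_e\le1/2$ and $\Var X_e\ge q_e/2$. By Proposition~\ref{prop:variance}(a), the unit vectors $(X_e-q_e)/\sqrt{\Var X_e}$ in $L^2(U)$ satisfy the hypothesis of restricted invertibility with $A=C$. Apply it to the edges just found.
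\end{proof}

\subsection{The perturbed family}

Let $\tau>0$ be at most a small constant. Put $\gamma=\tau/\sqrt{m_1}$ and $a_e=\gamma/\sqrt{q_e}$ for $e\in E_1$. Then $a_e\le C\tau\le1/4$. For $\sigma\in\{\pm1\}^{E_1}$, define
\[
h_\sigma=\prod_{e\in E_1}\bigl(1+\sigma_ea_e(X_e-q_e)\bigr),\qquad
Z_\sigma=\E h_\sigma,\qquad D_\sigma=h_\sigma U/Z_\sigma .
\]
Each $D_\sigma$ is a Gibbs distribution.

\begin{lemma}\label{lem:far}
For every $\sigma$, we have $\TV(D_\sigma,U)\ge c\tau$, $\KL(U\|D_\sigma)\le C\tau^2$ and $\chi(D_\sigma)\le C\tau$.
\end{lemma}

\begin{proof}
Write $D_\sigma/U=e^{F-\Lambda}$, where $F=\sum_{e\in E_1}\theta_e(X_e-q_e)$, $\Lambda=\log\E e^F$, and
\[
\theta_e=\log\frac{1+\sigma_ea_e(1-q_e)}{1-\sigma_ea_eq_e}.
\]
We have $a_e/2\le|\theta_e|\le2a_e$. So $\tau/2\le\|\theta\|_q\le2\tau$ and $\|\theta\|_\infty\le C\tau$. Lemmas~\ref{lem:edges} and~\ref{lem:moments} give
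\[
\E F^2\ge c\tau^2,\qquad \E F^4\le C\tau^4,\qquad 0\le\Lambda\le C\tau^2,\qquad \E e^{2F}\le1+C\tau^2 .
\]
The second claim follows from $\KL(U\|D_\sigma)=\Lambda$. The third follows from~\eqref{eq:projection}, since $\|D_\sigma/U-1\|^2\le\E e^{2F}-1$.

H\"older's inequality gives $\E|F|\ge(\E F^2)^{3/2}/(\E F^4)^{1/2}\ge c\tau$. For small $\tau$, therefore,
\[
\TV(D_\sigma,U)=\E(e^{F-\Lambda}-1)_+\ge\tfrac12\E|F|-\Lambda\ge c\tau .\qedhere
\]
\end{proof}

Let $\E_\sigma$ denote the average over uniform signs.

\begin{lemma}\label{lem:normalizer}
For every $k\ge1$, we have $\log\E_\sigma Z_\sigma^k\le Ck^2\gamma^2\tau^2$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and $e\in E_1$. Let $p$ be the marginals of $D_\sigma$, and let $y=\sigma_ea_e(X_e-q_e)$. Then
\[
\frac{Z_{\sigma^e}}{Z_\sigma}=\E_{D_\sigma}\frac{1-y}{1+y}
=1-2\E_{D_\sigma}y+2\E_{D_\sigma}\frac{y^2}{1+y}.
\]
Here $|y|\le1/4$, so the ratio lies in $[3/5,5/3]$. Also, $\E_{D_\sigma}y^2\le a_e^2(p_e+q_e)\le a_e^2|p_e-q_e|+2\gamma^2$. It follows that
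\[
|\log Z_{\sigma^e}-\log Z_\sigma|\le C\bigl(a_e|p_e-q_e|+\gamma^2\bigr).
\]
The sum of the squares over $e\in E_1$ is at most $C(\gamma^2\chi(D_\sigma)^2+m_1\gamma^4)\le C\gamma^2\tau^2$.

Since $\E_\sigma h_\sigma=1$ pointwise, we have $\E_\sigma Z_\sigma=1$, and so $\E_\sigma\log Z_\sigma\le0$. Apply concentration on the hypercube to $f=\log Z_\sigma$ with $t=k$.
\end{proof}

\subsection{The mixture}

Define a mixture of the $k$-sample distributions by
\[
\overline D_k=\frac{\E_\sigma\bigl[Z_\sigma^k\,D_\sigma^{\otimes k}\bigr]}{\E_\sigma Z_\sigma^k}.
\]

\begin{proposition}\label{prop:mixture}
If $k\gamma^2\le1$, then $\KL(U^{\otimes k}\|\overline D_k)\le Ck^2\tau^4/m$.
\end{proposition}

\begin{proof}
The likelihood ratio of $\overline D_k$ with respect to $U^{\otimes k}$ is $\prod_{e\in E_1}\rho_e/\E_\sigma Z_\sigma^k$, where
\[
\rho_e=\frac{\rho_e^++\rho_e^-}2,\qquad
\rho_e^\pm=\prod_{j=1}^k\bigl(1\pm a_e(X_e(M_j)-q_e)\bigr).
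\]
With expectations under $U^{\otimes k}$, this gives
\begin{equation}\label{eq:klsplit}
\KL(U^{\otimes k}\|\overline D_k)=\log\E_\sigma Z_\sigma^k-\sum_{e\in E_1}\E\log\rho_e .
\end{equation}

Fix $e$, and let $N=\sum_jX_e(M_j)$. The functions $\log\rho_e^\pm$ are affine in $N$, one increasing and one decreasing. At $N=kq_e$ they equal $k\,\E\log(1\pm a_e(X_e-q_e))$. This is at least $-k\gamma^2$, because $\log(1+y)\ge y-y^2$ for $|y|\le1/4$. For every $N$, one of $\rho_e^\pm$ is therefore at least $\exp(-1)$. Hence $\rho_e\ge1/6$.

We have $\E\rho_e=1$. With $u=a_e^2q_e(1-q_e)\le\gamma^2$, we also have
\[
\E\rho_e^2=\frac{(1+u)^k+(1-u)^k}2\le\cosh(k\gamma^2)\le1+k^2\gamma^4 .
\]
Consequently,
\[
-\E\log\rho_e\le\E\frac1{\rho_e}-1=\E\frac{(\rho_e-1)^2}{\rho_e}\le6k^2\gamma^4 .
\]
Insert this bound and Lemma~\ref{lem:normalizer} into~\eqref{eq:klsplit}. The result is at most $Ck^2\gamma^2\tau^2\le Ck^2\tau^4/m$.
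\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\tau=C\varepsilon$ with $C$ large enough that every $D_\sigma$ is $\varepsilon$-far from $U$. Lemma~\ref{lem:far} allows this when $\varepsilon\le\varepsilon_0$. Put $\ell=\log(1/\delta)$.

A tester with $k$ samples accepts $U^{\otimes k}$ with probability at least $1-\delta$. It accepts every mixture $\nu$ of the distributions $D_\sigma^{\otimes k}$ with probability at most $\delta$. By data processing,
\[
\KL(U^{\otimes k}\|\nu)\ge(1-2\delta)\log\frac{1-\delta}{\delta}\ge c\ell .
\]
Taking $\nu=D_\sigma^{\otimes k}$ gives $k\ge c\ell/\varepsilon^2$. This proves the theorem when $\ell\ge m$.

Suppose that $\ell<m$. If $k\gamma^2>1$, then $k\ge cm/\varepsilon^2$. Otherwise, taking $\nu=\overline D_k$ and using Proposition~\ref{prop:mixture} gives $k\ge c\sqrt{m\ell}/\varepsilon^2$. In both cases, $k\ge c(\sqrt{m\ell}+\ell)/\varepsilon^2$.
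\end{proof}

\appendix
\section{Unbounded Reference Weights}\label{sec:weights}

We prove Theorem~\ref{thm:weights}. With large weights, matchings can simulate distributions on words of length $t$ whose log-density is a sum of terms that each omit one letter. This is the log-linear model with no highest-order interaction. We find members of this model whose densities nevertheless vary mostly through the interaction of all $t$ letters.

Throughout, $t$ is a large integer, constants are universal, and
\[
N=3t^3,\qquad m_0=tN^{t-1}.
\]
Inner products of functions on $[N]^t$ refer to the uniform measure. We write $x_{-i}$ for the word $x$ with coordinate $i$ omitted.

\begin{lemma}\label{lem:words}
There are a number $\nu\in[2^{-t},1]$ and a finite family of functions $h_s:[N]^t\to(-1,1]$, each of mean zero and with $\langle h_s,h_s\rangle=\nu$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
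\item $\log(1+h_s(x))=\sum_{i=1}^t\theta_s(i,x_{-i})$ for some functions $\theta_s$ with $|\theta_s|\le8^t$.
\item For independent uniform indices $s,s'$, we have $\E\langle h_s,h_{s'}\rangle=0$ and $\E\langle h_s,h_{s'}\rangle^2\le C\nu^2/(t^2m_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in(0,1]$, put $H(r)=(-1/2)^r(r-1+\xi)$. For $r\ge1$, we have $0\le(-1)^rH(r)\le1/2$. Hence
\[
\sum_{r=0}^t(-1)^r\binom tr\log(1+H(r))
=\log\xi+\sum_{r=1}^t\binom tr\bigl|\log(1+H(r))\bigr|.
\]
This expression is positive at $\xi=1$ and tends to $-\infty$ as $\xi\to0$. Fix $\xi$ at which it vanishes. Then $|\log\xi|\le2^t$.

Consider the multilinear polynomial that represents $\log(1+H(z_1+\dots+z_t))$ on $\{0,1\}^t$. By the choice of $\xi$, its coefficient of degree $t$ is zero. Each other coefficient is at most $4^t$ in absolute value. Assigning every monomial to a variable that it omits writes the polynomial as a sum of $t$ functions, where the $i$th omits $z_i$ and is bounded by $8^t$.

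Let $s=(s_1,\dots,s_t)$ range over tuples of maps $s_i:[N]\to\{0,1\}$, each taking the value $1$ exactly $2N/3$ times. Set $h_s(x)=H(\sum_is_i(x_i))$. The preceding paragraph proves (i).

The functions $\phi_i(x)=\sqrt2\,(-1/2)^{s_i(x_i)}$ are independent, with mean zero and variance one. With $r=\sum_is_i(x_i)$, we have $\sum_j(-2)^{s_j(x_j)}=t-3r$. It follows that
\[
h_s=a\prod_i\phi_i+b\sum_j\prod_{i\ne j}\phi_i,
\qquad a=2^{-t/2}\Bigl(\frac t3-1+\xi\Bigr),\quad b=-\frac{2^{-(t-1)/2}}3 .
\]
Thus $h_s$ has mean zero, $\nu=a^2+tb^2\ge2^{-t}$, and $|b|\le3a/t$. Also, $\nu\le1$ because $|h_s|\le1$.

Let $\phi_i'$ correspond to $s'$. The numbers $\rho_i=\langle\phi_i,\phi_i'\rangle$ are independent, with mean zero and variance $1/(N-1)$. Moreover,
\[
\langle h_s,h_{s'}\rangle=a^2\prod_i\rho_i+b^2\sum_j\prod_{i\ne j}\rho_i .
\]
This has mean zero, and its second moment is
\[
\frac{a^4}{(N-1)^t}+\frac{tb^4}{(N-1)^{t-1}}\le\frac{C\nu^2}{t^3N^{t-1}}=\frac{C\nu^2}{t^2m_0}.\qedhere
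\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Put $T=\lceil\exp(10^t)\rceil$ and $\alpha=1/(T\nu)$. As $t\to\infty$, the quantities $t$, $m_0$ and $1/\nu$ are all $T^{o(1)}$. We add an index $s=0$, with $h_0=0$ and $\theta_0=0$, for the reference distribution.

\medskip\noindent\emph{Step 1: words as directed cycles.}
Read coordinates modulo $t$. Form a directed graph with nodes $(i,x_{-\{i,i+1\}})$ and with $m_0$ arcs $(i,x_{-i})$, where the arc $(i,x_{-i})$ runs from $(i-1,x_{-\{i-1,i\}})$ to $(i,x_{-\{i,i+1\}})$. There are no loops or parallel arcs, and every cycle has length divisible by $t$.

In a cycle of length $t$, coordinate $j$ is recorded by the consecutive arcs in layers $j+1,\dots,j-1$, and these arcs agree on it. So the cycles of length $t$ correspond bijectively to the words in $[N]^t$.

Give the arc $(i,x_{-i})$ the weight $\alpha^{1/t}N^{-1}\exp\theta_s(i,x_{-i})$, and weight a family of node-disjoint cycles by the product over its arcs. The empty family has weight $1$. The cycle of the word $x$ has weight $\alpha N^{-t}(1+h_s(x))$, and these weights sum to $\alpha$. Every other family has $jt$ arcs for some $j\ge2$. With $A=(m_0\exp(8^t))^t=T^{o(1)}$, the other families have total weight at most
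\[
\sum_{j\ge2}(\alpha A)^j\le T^{-2+o(1)} .
\]

\medskip\noindent\emph{Step 2: cycles as matchings.}
Replace each node $u$ by two vertices $u^-,u^+$, joined by an edge of weight $\Lambda$. Replace each arc from $u$ to $v$, of weight $y$, by an edge $u^+v^-$ of weight $\Lambda y$. The result is a simple bipartite graph $G_0$ with between $m_0$ and $2m_0$ edges. Its perfect matchings correspond to the families of node-disjoint cycles.

As $\Lambda\to\infty$, the Gibbs distribution converges to the weighted distribution on these families. Let $\pi_s$ be the law that gives probability $1/(1+\alpha)$ to the empty family and probability $\alpha N^{-t}(1+h_s(x))/(1+\alpha)$ to the word $x$. Fix $\Lambda$ so large that, for every $s$, the Gibbs distribution on $G_0$ is within total variation distance $T^{-2+o(1)}$ of $\pi_s$.

Let $G$ consist of $T$ disjoint copies of $G_0$. It has $m=\Theta(Tm_0)$ edges, so $\log\log m=\Theta(t)$. The reference weights use $s=0$ on every copy. A no-instance uses an independent uniform index from Lemma~\ref{lem:words} on each copy.

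Consider $k\le ct\sqrt{Tm_0}=T^{1/2+o(1)}$ samples. Replacing each Gibbs distribution on $G_0$ by the corresponding $\pi_s$ changes their joint law by at most $kT\cdot T^{-2+o(1)}=o(1)$ in total variation. So it suffices to analyze the laws $\pi_s$.

\medskip\noindent\emph{Step 3: distance.}
Put $\alpha'=\alpha/(1+\alpha)$. Since $|h_s|\le1$, every $s\ne0$ satisfies
\[
\sum(\sqrt{\pi_s}-\sqrt{\pi_0})^2\ge\frac{\alpha'\nu}6\ge\frac1{12T}.
\]
The affinity between the products over $T$ copies is therefore at most $\exp(-1/24)$. By~\eqref{eq:hellinger}, every no-instance is at distance at least $1-\exp(-1/24)-o(1)\ge1/30$ from the reference.

\medskip\noindent\emph{Step 4: indistinguishability.}
We have $\sum\pi_s\pi_{s'}/\pi_0=1+y$, where $y=\alpha'\langle h_s,h_{s'}\rangle$ and $|y|\le1/T$. Since $k\le T$, we have $(1+y)^k\le1+ky+k^2y^2$.

Let $\chi^2$ be the chi-square divergence of the $k$-sample mixture from the $k$-sample reference. Independence of the copies and Lemma~\ref{lem:words}(ii) give
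\[
1+\chi^2=\bigl(\E_{s,s'}(1+y)^k\bigr)^T
\le\exp\Bigl(\frac{CTk^2\alpha^2\nu^2}{t^2m_0}\Bigr)
=\exp\Bigl(\frac{Ck^2}{t^2Tm_0}\Bigr).
\]
For small $c$, this gives $\chi^2\le1/9$. The total variation distance between the mixture and the reference is then at most $1/6+o(1)<1/3$. Hence every tester with error probability $1/3$ needs more than $ct\sqrt{Tm_0}=\Omega(\sqrt m\log\log m)$ samples.
\end{proof}

\end{document}
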